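\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{section}
\newcommand{\capa}{\operatorname{cap}}

\title{Dynamical balls and classifiable crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a free action of a countably infinite group on a compact metrisable space has the small boundary property as soon as every point has a finite dimensional dynamical ball. The space itself may contain the Hilbert cube. For minimal actions of groups of polynomial growth, the crossed product is then $\mathcal Z$-stable and classifiable. As an application we obtain $\mathcal Z$-stability for free minimal actions on finite dimensional spaces of a class of totally disconnected groups, including $L^{\mathbb Z^d}\rtimes\mathbb Z^d$ with $L$ finite.
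\end{abstract}

\maketitle

\section*{Introduction}

\noindent
Castillejos, Evington, Tikuisis, White and Winter proved that a separable, simple, unital, nuclear, $\mathcal Z$-stable $\mathrm C^*$-algebra has nuclear dimension at most one (\cite{CETWW}). Under the universal coefficient theorem (UCT), such algebras are therefore classified by $\mathrm K$-theory and traces. The remaining implication of the Toms--Winter conjecture has now been established as well (\cite{EHSSTW,OAI1}). This leaves the problem, which already motivated \cite{CETWW}, of deciding which naturally occurring algebras are $\mathcal Z$-stable.

For the crossed product of a free minimal action of an amenable group, some restriction on dimension is necessary (\cite{GK}). The standard one is that the space is finite dimensional. It was shown to suffice for $\mathbb Z$ in \cite{TW13}, for $\mathbb Z^d$ in \cite{Sz}, for groups of subexponential growth in \cite{KS}, and recently for all countably infinite amenable groups by Glasner and Liu (\cite{GL}). For a minimal homeomorphism the exact condition is that the mean dimension vanishes (\cite{EN,OAI2}). Mean dimension is a global invariant, however, and its vanishing can be hard to verify.

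In this paper we show that finite dimensionality is needed only for the set of points which follow a given orbit for all time. Let a countable group $\Gamma$ act on a compact metric space $(Y,\rho)$. The \emph{dynamical ball} of radius $\delta>0$ about $y\in Y$ is
\[
B_\delta(y):=\{y'\in Y:\rho(\gamma y,\gamma y')\leq\delta\text{ for all }\gamma\in\Gamma\}.
\]
We say that the action has \emph{finite dimensional dynamical balls} if for every $y\in Y$ there is $\delta>0$ with $\dim B_\delta(y)<\infty$. Neither the radius nor the dimension is required to be uniform in $y$. The condition does not depend on the metric.

\begin{introtheorem}\label{ThmA}
Let $\Gamma$ be an infinite, finitely generated group of polynomial growth, acting freely and minimally on a compact metrisable space $Y$ with finite dimensional dynamical balls. Then $C(Y)\rtimes\Gamma$ is $\mathcal Z$-stable and has decomposition rank at most one. These crossed products are classified by their Elliott invariants.
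\end{introtheorem}

Dynamical balls go back to Bowen (\cite{Bo}). An action is expansive when, for some radius, they are all singletons. For a single homeomorphism this forces $Y$ to be finite dimensional (\cite{Ma}), and so does the weaker requirement that the balls of some radius are all zero dimensional (\cite{Ka}). For $\mathbb Z^2$ expansiveness no longer does so (see \cite{MT}). Our hypothesis allows infinite dimensional spaces already for $\mathbb Z$. In Proposition \ref{example} we construct a minimal homeomorphism of a space containing the Hilbert cube whose dynamical balls of a fixed radius have dimension at most two.

Theorem \ref{ThmA} comes from a local characterisation of the small boundary property, valid for all countably infinite groups. For a Borel set $S\subseteq Y$, write $\capa(S)$ for the supremum of $\mu(S)$ over all invariant Borel probability measures $\mu$ (and $\capa(S):=0$ if there are none). The action has the \emph{small boundary property} if $Y$ has a basis of open sets $U$ with $\capa(\partial U)=0$.

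\begin{introtheorem}\label{ThmB}
Let a countably infinite group $\Gamma$ act freely on a compact metric space $Y$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item the action has the small boundary property;
\item for every $\epsilon>0$ there is a compact set $Z\subseteq Y$ with $\dim Z\leq 0$ and $\capa(Y\setminus Z)\leq\epsilon$;
\item for every $\epsilon>0$ there is a compact, countable dimensional set $Z\subseteq Y$ with $\capa(Y\setminus Z)\leq\epsilon$;
\item for every $\epsilon>0$ there is a compact set $W\subseteq Y$ with $\capa(Y\setminus W)\leq\epsilon$ such that, for each $y\in W$ and some $\delta=\delta(y)>0$, the connected component of $y$ in $W\cap B_\delta(y)$ is finite dimensional.
\end{enumerate}
In particular, a free action with finite dimensional dynamical balls has the small boundary property.
\end{introtheorem}

The main implication is (iv)$\Rightarrow$(iii), which does not use freeness. For finite dimensional $Y$, the small boundary property is due to Kulesza and Lindenstrauss when $\Gamma=\mathbb Z$ (\cite{Ku,Li}) and to Szab\'o in general (\cite{Sz}). The closest earlier local result known to us is Tsukamoto's formula for metric mean dimension in terms of dynamical balls (\cite{Ts}). That formula involves covering numbers, and so depends on the metric, whereas our hypothesis is topological. Since the small boundary property implies mean dimension zero (\cite{LW}), Theorem \ref{ThmB} shows that an aperiodic homeomorphism of positive mean dimension has a point all of whose dynamical balls are infinite dimensional.

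For a general amenable group, Theorem \ref{ThmB} supplies uniform property $\Gamma$ in the sense of \cite{CETWW}, and reduces $\mathcal Z$-stability to dynamical comparison in the sense of \cite{Ke}.

\begin{introcorollary}\label{CorC}
Let a countably infinite amenable group act freely on a compact metrisable space with finite dimensional dynamical balls. Then the crossed product has uniform property $\Gamma$, and the action is almost finite if and only if it has comparison.
\end{introcorollary}

There is also a relative version. It applies, for instance, whenever every fibre of the factor map is finite dimensional.

\begin{introcorollary}\label{CorD}
Let $\pi:Y\to Y'$ be a factor map between actions of a countably infinite group on compact metric spaces. Suppose that the action on $Y$ is free, that the action on $Y'$ has the small boundary property, and that for each $y\in Y$ the set $\pi^{-1}(\pi(y))\cap B_\delta(y)$ is finite dimensional for some $\delta>0$. Then the action on $Y$ has the small boundary property.
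\end{introcorollary}

Our hypothesis arises naturally for locally compact groups. Finite nuclear dimension is known for free actions on finite dimensional spaces of $\mathbb R$ (\cite{HSWW}), and more generally of connected Lie groups of polynomial growth (\cite{EFR}). If instead $G$ has a compact open normal subgroup $K$, one would like to replace $G\curvearrowright X$ by the discrete system $G/K\curvearrowright X/K$. The difficulty is that the orbit space of a profinite group acting on a finite dimensional space can be infinite dimensional (\cite{DW}), even for a free action (\cite{Le}). We show that the dynamical balls of $X/K$ are nevertheless finite dimensional when conjugation on $K$ is expansive.

\begin{introtheorem}\label{ThmE}
Let $G$ be a second countable locally compact group with a compact open normal subgroup $K$, such that $G/K$ is infinite, finitely generated and of polynomial growth. Suppose that $K$ has an open subgroup whose conjugates in $G$ have trivial intersection. Then for every free minimal action of $G$ on a finite dimensional compact metrisable space $X$, the crossed product $C(X)\rtimes G$ is simple and $\mathcal Z$-stable, has nuclear dimension at most one, and satisfies the UCT.
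\end{introtheorem}

This covers $G=K\rtimes\mathbb Z^d$ for every closed shift invariant subgroup $K$ of $L^{\mathbb Z^d}$, where $L$ is a finite group.

These results fall short of the main problem in this direction, which asks whether mean dimension zero gives $\mathcal Z$-stability for free minimal actions of all countably infinite amenable groups. We do not settle that problem. What we give is a new sufficient condition for classifiability, of narrower scope than the abstract theorem of \cite{CETWW} on which it relies. Polynomial growth is used only to quote Naryshkin's comparison theorem (\cite{Na}).

\section*{\sc From dynamical balls to small boundaries}

\noindent
Fix $\delta>0$ and functions $u_1,\dots,u_N:Y\to[0,1]$ which separate points at distance greater than $\delta$. Suppose that, for every $i$ and every $\gamma\in\Gamma$, we delete the points $y$ for which $u_i(\gamma y)$ lies in some open interval. What remains is a compact set whose connected components lie in dynamical balls. If the same interval is used for all $\gamma$, then in a minimal system nothing need remain.

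Instead we give each $\gamma$ its own interval, and take these intervals pairwise disjoint. For an invariant measure, the deleted sets can then be translated so that they overlap at most $N$ times, and so their measures sum to at most $N$. The same bound holds for $k$ such deletions together, provided that all the intervals are disjoint. Hence the union of the $k$ surviving sets has measure at least $1-N/k$, for all invariant measures at once. The use of several disjoint systems of gaps is modelled on the covers of Kolmogorov and Ostrand (\cite{Os}).

When dynamical balls are finite dimensional, this produces a countable dimensional compact set of uniformly large measure. On such a set we obtain small boundaries by putting the translates of a boundary in general position. This last step is a variant of the method of \cite{Ku,Li,Sz}, arranged so that no bound on the dimension is needed.

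\section{Preliminaries}

\noindent
Throughout, $\Gamma$ is a countably infinite group acting by homeomorphisms on a compact metric space $(Y,\rho)$. The space $C(Y,\mathbb R)$ carries the supremum norm.

\subsection{Dimension}\label{dim}
A separable metrisable space is \emph{countable dimensional} if it is a countable union of subspaces of dimension at most zero. A \emph{partition} between disjoint closed subsets $A,B$ of a space $Z$ is a closed set $L\subseteq Z$ such that $Z\setminus L$ is the union of disjoint open sets $U\supseteq A$ and $V\supseteq B$. We use the following classical facts about separable metrisable spaces (see \cite[Chapter 1]{En}).
\begin{enumerate}[(a)]
\item Dimension does not increase on passing to a subspace. A space of dimension at most $d$ is a union of $d+1$ subspaces of dimension at most zero.
\item If $E\subseteq Z$ and $\dim E\leq 0$, then between any two disjoint closed subsets of $Z$ there is a partition which misses $E$.
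\item (Hurewicz) If $\pi:Z\to Z'$ is a closed continuous map, $\dim Z'\leq0$, and all fibres of $\pi$ have dimension at most $d$, then $\dim Z\leq d$.
\item An inverse limit of a sequence of compact spaces of dimension at most $d$ has dimension at most $d$. Dimension is subadditive for products of non-empty spaces.
\end{enumerate}

\begin{lemma}\label{components}
Let $Z$ be compact and metrisable, and let $E$ be the union of those connected components of $Z$ which have dimension at most $d$. Then $\dim E\leq d$.
\end{lemma}

\begin{proof}
There are only countably many clopen subsets of $Z$. Their indicator functions define a continuous map $\pi:Z\to\{0,1\}^{\mathbb N}$, whose non-empty fibres are the components of $Z$. This map is closed and $E=\pi^{-1}(\pi(E))$, so the restriction $E\to\pi(E)$ is closed. Now apply \ref{dim}(c).
\end{proof}

\subsection{Capacity}
The set function $\capa$ is monotone, countably subadditive and $\Gamma$-invariant. We call a Borel set $S$ \emph{null} if $\capa(S)=0$.

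\begin{lemma}\label{usc}
\begin{enumerate}[\rm(i)]
\item If $C_1\supseteq C_2\supseteq\cdots$ are closed subsets of $Y$, then $\capa(C_n)\to\capa(\bigcap_nC_n)$.
\item If $C\subseteq Y$ is closed and $F\subseteq\Gamma$ is finite, then
\[
f\mapsto\capa\big(\{y\in C:f(\gamma y)=0\text{ for all }\gamma\in F\}\big)
\]
is upper semicontinuous on $C(Y,\mathbb R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that invariant measures exist. Let $c:=\lim_n\capa(C_n)$, and choose invariant probability measures $\mu_n$ with $\mu_n(C_n)\to c$. After passing to a subsequence, they converge weak$^*$ to an invariant probability measure $\mu$. As $C_m$ is closed, $\mu(C_m)\geq\limsup_n\mu_n(C_m)\geq c$ for each $m$. Thus $\mu(\bigcap_mC_m)\geq c$. The reverse inequality is clear.

(ii) If $\|f'-f\|\leq1/n$, then the set defined by $f'$ is contained in $C_n:=\{y\in C:|f(\gamma y)|\leq 1/n\text{ for all }\gamma\in F\}$. Apply (i) to these sets.
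\end{proof}

\subsection{Regularity of crossed products}\label{known}
Suppose that $\Gamma$ is amenable and acts freely. We use the following results; see \cite{Ke} for the definitions of almost finiteness and comparison, which enter only through these statements.
\begin{enumerate}[(a)]
\item The action is almost finite if and only if it has the small boundary property and comparison (\cite[Theorem 6.1]{KS}).
\item If the action has the small boundary property, then $C(Y)\rtimes\Gamma$ has uniform property $\Gamma$ (\cite[Theorem 9.4]{KS}).
\item If the action is minimal and $\Gamma$ is finitely generated of polynomial growth, then the action has comparison (\cite[Theorem A]{Na}).
\item If the action is minimal and almost finite, then $C(Y)\rtimes\Gamma$ is $\mathcal Z$-stable (\cite[Theorem 12.4]{Ke}).
\end{enumerate}

\section{Countable dimensional sets of large measure}

\noindent
In this section the action is arbitrary. We begin with the cutting procedure described in the introduction.

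\begin{lemma}[Cutting at disjoint levels]\label{cut}
For all $\delta,\epsilon>0$ there are compact sets $Z_1,\dots,Z_k\subseteq Y$ such that
\begin{enumerate}[\rm(i)]
\item if $D$ is a connected subset of some $Z_s$ and $y\in D$, then $D\subseteq B_\delta(y)$, and
\item $\capa\big(Y\setminus(Z_1\cup\dots\cup Z_k)\big)\leq\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $Y$ by closed balls of radius $\delta/3$ with centres $y_1,\dots,y_N$. Choose continuous functions $u_i:Y\to[0,1]$ which equal $1$ on the $i$th ball and vanish at all points of distance at least $2\delta/3$ from $y_i$. Then
\begin{equation}\label{separate}
\rho(y,y')>\delta\quad\Longrightarrow\quad u_i(y)=1\text{ and }u_i(y')=0\text{ for some }i.
\end{equation}
Fix an integer $k\geq N/\epsilon$. As $\Gamma$ is countable, there are pairwise disjoint non-empty open intervals $I(s,\gamma)\subseteq(0,1)$, indexed by $s\in\{1,\dots,k\}$ and $\gamma\in\Gamma$. Define compact sets
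\[
Z_s:=\{y\in Y:u_i(\gamma y)\notin I(s,\gamma)\text{ for all }i\leq N\text{ and }\gamma\in\Gamma\}.
\]

For (i), let $y,y'$ lie in a connected set $D\subseteq Z_s$, and let $\gamma\in\Gamma$. For each $i$, the set $u_i(\gamma D)$ is an interval which misses $I(s,\gamma)$, so it does not contain both $0$ and $1$. By \eqref{separate}, $\rho(\gamma y,\gamma y')\leq\delta$.

For (ii), let $\mu$ be an invariant probability measure. Using invariance, and then disjointness of the intervals, we obtain
\begin{align*}
k\,\mu\Big(Y\setminus\bigcup_{s=1}^kZ_s\Big)\leq\sum_{s=1}^k\mu(Y\setminus Z_s)
&\leq\sum_{i=1}^N\sum_{s,\gamma}\mu\big(\gamma^{-1}u_i^{-1}(I(s,\gamma))\big)\\
&=\sum_{i=1}^N\sum_{s,\gamma}\mu\big(u_i^{-1}(I(s,\gamma))\big)\leq N.
\end{align*}
As $N/k\leq\epsilon$, this proves (ii).
\end{proof}

\begin{proposition}\label{core}
Let $W\subseteq Y$ be compact. Suppose that for each $y\in W$ there is $\delta>0$ such that the component of $y$ in $W\cap B_\delta(y)$ is finite dimensional. Then for every $\epsilon>0$ there is a compact, countable dimensional set $Z\subseteq W$ with $\capa(W\setminus Z)\leq\epsilon$.
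\end{proposition}

\begin{proof}
For $n\geq1$, apply Lemma \ref{cut} with $1/n$ and $2^{-n}\epsilon$ in place of $\delta$ and $\epsilon$, to obtain compact sets $Z_{n,1},\dots,Z_{n,k_n}$. The set
\[
Z:=W\cap\bigcap_{n=1}^\infty\bigcup_{s=1}^{k_n}Z_{n,s}
\]
is compact, and $\capa(W\setminus Z)\leq\epsilon$.

For $d\geq0$, let $E_{n,s,d}$ be the union of those components of $W\cap Z_{n,s}$ which have dimension at most $d$. By Lemma \ref{components}, $\dim E_{n,s,d}\leq d$. In view of \ref{dim}(a), it suffices to show that these countably many sets cover $Z$.

Given $y\in Z$, choose $n$ so that the component $D$ of $y$ in $W\cap B_{1/n}(y)$ has finite dimension $d$, and choose $s$ with $y\in Z_{n,s}$. By Lemma \ref{cut}(i), the component of $y$ in $W\cap Z_{n,s}$ lies in $W\cap B_{1/n}(y)$, and hence in $D$. Therefore $y\in E_{n,s,d}$.
\end{proof}

\section{The small boundary property}

\noindent
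We now show that, for a free action, a generic function has a null zero set on any given countable dimensional compact set.

\begin{definition}
A compact set $Z\subseteq Y$ is \emph{good} if
\[
\mathcal N(Z):=\{f\in C(Y,\mathbb R):Z\cap f^{-1}(0)\text{ is null}\}
\]
is dense in $C(Y,\mathbb R)$.
\end{definition}

By Lemma \ref{usc}(ii), $\mathcal N(Z)$ is always a $G_\delta$ set. The empty set is good, and translates of good sets are good.

\begin{lemma}\label{step}
Suppose that the action is free. Let $Z\subseteq Y$ be compact, and suppose that between any two disjoint closed subsets of $Z$ there is a partition in $Z$ which is good. Then $Z$ is good.
\end{lemma}

\begin{proof}
We first claim that the functions $f$ for which $Z\cap f^{-1}(0)$ is good are dense in $C(Y,\mathbb R)$. Let $f_0\in C(Y,\mathbb R)$ and $\eta>0$. Choose a good partition $L$, with $Z\setminus L=U\sqcup V$, where
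\[
U\supseteq\{y\in Z:f_0(y)\geq\eta\}\quad\text{and}\quad V\supseteq\{y\in Z:f_0(y)\leq-\eta\}.
\]
Define $h:Z\to[-\eta,\eta]$ to be $\min\{\eta,\rho(\cdot,L)\}$ on $U$, the negative of this function on $V$, and $0$ on $L$; here $\rho(\cdot,\emptyset)=\infty$. Then $h$ is continuous. The function
\[
g:=\max\{f_0-\eta,0\}+\min\{f_0+\eta,0\}+h
\]
on $Z$ is strictly positive on $U$, strictly negative on $V$, and zero on $L$. Moreover $|g-f_0|\leq2\eta$ on $Z$. By Tietze's theorem, $g$ extends to $f\in C(Y,\mathbb R)$ with $\|f-f_0\|\leq2\eta$. As $Z\cap f^{-1}(0)=L$, the claim follows.

Next let $\gamma\in\Gamma\setminus\{1\}$, and let $C\subseteq Y$ be a closed set with $C\cap\gamma C=\emptyset$. Consider
\[
\mathcal M(\gamma,C):=\big\{f\in C(Y,\mathbb R):\{y\in Z\cap C:f(y)=f(\gamma y)=0\}\text{ is null}\big\}.
\]
This is a $G_\delta$ set by Lemma \ref{usc}(ii), and we show that it is dense. By the claim, it suffices to approximate a function $f$ for which $S:=Z\cap f^{-1}(0)$ is good. Then $\gamma S$ is good, so there is $g\in\mathcal N(\gamma S)$ as close to $f$ as we wish. Choose a continuous $\chi:Y\to[0,1]$ which is $0$ on $C$ and $1$ on $\gamma C$, and put $f':=(1-\chi)f+\chi g$. Then $\|f'-f\|\leq\|g-f\|$, and
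\[
\{y\in Z\cap C:f'(y)=f'(\gamma y)=0\}\subseteq\gamma^{-1}\big(\gamma S\cap g^{-1}(0)\big).
\]
The right hand side is null, so $f'\in\mathcal M(\gamma,C)$.

By freeness and compactness, for each $\gamma\neq1$ we can cover $Y$ by finitely many closed sets $C$ with $C\cap\gamma C=\emptyset$. By Baire's theorem, the intersection of the resulting countably many sets $\mathcal M(\gamma,C)$ is dense. Take $f$ in this intersection, and put $S:=Z\cap f^{-1}(0)$. Then $S\cap\gamma^{-1}S$ is null for every $\gamma\neq1$. For an invariant probability measure $\mu$, the infinitely many sets $\gamma S$, $\gamma\in\Gamma$, therefore have equal measure and are pairwise disjoint up to $\mu$-null sets. Hence $\mu(S)=0$, and $f\in\mathcal N(Z)$.
\end{proof}

\begin{proposition}\label{good}
If the action is free, then every compact, countable dimensional set $Z\subseteq Y$ is good.
\end{proposition}

\begin{proof}
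Write $Z=\bigcup_{n\geq1}E_n$ with $\dim E_n\leq0$, and suppose that $Z_0:=Z$ is not good. Assume that a compact set $Z_{n-1}\subseteq Z$ which is not good has been chosen. By Lemma \ref{step}, it has two disjoint closed subsets such that no partition between them is good. By \ref{dim}(b), some partition $Z_n\subseteq Z_{n-1}$ between them misses $E_n$, and this set is again not good.

The sets $Z_n$ are compact and decreasing, and they are non-empty because the empty set is good. Their intersection is thus a non-empty subset of $Z$ which misses every $E_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
(i)$\Rightarrow$(ii). Choose a countable basis $(U_n)_{n\geq1}$ of open sets with null boundaries. By Lemma \ref{usc}(i), there are open sets $O_n\supseteq\partial U_n$ with $\capa(O_n)\leq2^{-n}\epsilon$. Then $Z:=Y\setminus\bigcup_nO_n$ is compact and $\capa(Y\setminus Z)\leq\epsilon$. The sets $U_n\cap Z$ form a basis of clopen subsets of $Z$, so $\dim Z\leq0$. This implication does not use freeness.

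(ii)$\Rightarrow$(iv). Take $W:=Z$.

(iv)$\Rightarrow$(iii). Apply (iv) and then Proposition \ref{core}, each with $\epsilon/2$.

(iii)$\Rightarrow$(i). Choose compact, countable dimensional sets $Z_m$ with $\capa(Y\setminus Z_m)\leq1/m$. By Proposition \ref{good} and Baire's theorem, $\bigcap_m\mathcal N(Z_m)$ is dense. For $f$ in this set, $\capa(f^{-1}(0))\leq1/m$ for all $m$, so $f^{-1}(0)$ is null. Given an open set $O$ and $y\in O$, density gives such an $f$ with $f(y)>0$ and $f<0$ on $Y\setminus O$. Then $U:=\{f>0\}$ satisfies $y\in U\subseteq O$, and $\partial U\subseteq f^{-1}(0)$ is null.

For the final statement, (iv) holds with $W=Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorD}]
Let $\epsilon>0$. By the implication (i)$\Rightarrow$(ii) above, there is a compact set $Z'\subseteq Y'$ with $\dim Z'\leq0$ and $\capa(Y'\setminus Z')\leq\epsilon$. Put $W:=\pi^{-1}(Z')$. Invariant measures push forward to invariant measures, so $\capa(Y\setminus W)\leq\epsilon$. Every connected subset of $W$ lies in a single fibre of $\pi$. Hence the component of $y\in W$ in $W\cap B_\delta(y)$ lies in $\pi^{-1}(\pi(y))\cap B_\delta(y)$, and Theorem \ref{ThmB}(iv) holds.
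\end{proof}

\section{Actions with finite dimensional dynamical balls}

\noindent
We first treat the quotient systems needed for Theorem \ref{ThmE}.

\begin{proposition}\label{quotient}
Let $G$ be a second countable locally compact group with a compact open normal subgroup $K$, and suppose that $K$ has an open subgroup $K_0$ with $\bigcap_{g\in G}g^{-1}K_0g=\{1\}$. Let $G$ act freely on a compact metrisable space $X$, and fix a metric on $Y:=X/K$. Then there is $\delta>0$ such that, for the action of $G/K$ on $Y$,
\[
\dim B_\delta(y)\leq\dim X,\quad y\in Y.
\]
\end{proposition}

\begin{proof}
We may assume that $\dim X<\infty$. Replacing $K_0$ by the intersection of its finitely many conjugates in $K$, we may also assume that $K_0$ is normal in $K$. Write $q:X\to Y$ for the quotient map, which is open and closed.

The finite group $K/K_0$ acts freely on $X/K_0$, so $X/K_0\to Y$ is a principal $K/K_0$-bundle. By compactness there is $\delta>0$ such that this bundle is trivial over every closed ball of radius $\delta$ in $Y$. Thus, for every subset $A$ of such a ball, there is a continuous $K$-equivariant map $q^{-1}(A)\to K/K_0$.

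Let $D$ be a connected component of $B_\delta(y)$, and let $\tilde D$ be a connected component of $q^{-1}(D)$. We claim that $q$ maps $\tilde D$ homeomorphically onto $D$. This gives $\dim D\leq\dim X$, and the proposition then follows from Lemma \ref{components}.

The map $q^{-1}(D)\to D$ is open and closed, so every non-empty clopen subset of $q^{-1}(D)$ maps onto the connected set $D$. The component $\tilde D$ is the intersection of the downward directed family of clopen sets containing it. By compactness of the fibres, $q(\tilde D)=D$.

For injectivity, suppose that $x$ and $kx$ lie in $\tilde D$, where $k\in K$. Let $g\in G$. The set $gD$ lies in the closed ball of radius $\delta$ about $gy$, so there is a continuous $K$-equivariant map $c:q^{-1}(gD)\to K/K_0$. It is constant on the connected set $g\tilde D$. Therefore
\[
c(gx)=c(gkx)=gkg^{-1}\cdot c(gx),
\]
and so $gkg^{-1}\in K_0$. As $g$ was arbitrary, $k=1$. Thus $q|_{\tilde D}$ is a continuous bijection of compact Hausdorff spaces, which proves the claim.
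\end{proof}

The next example shows that, even for $\mathbb Z$, our hypothesis does not force the space to be finite dimensional.

\begin{proposition}\label{example}
There is a minimal homeomorphism of a compact metric space $Y$ such that $Y$ contains the Hilbert cube and $\dim B_{1/4}(y)\leq2$ for all $y\in Y$.
\end{proposition}

\begin{proof}
We regard elements of $[0,1]^P$ as words of length $P$, and use the supremum metric on them. We construct compact sets $A_n\subseteq[0,1]^{P_n}$, together with continuous maps $\alpha_n:[0,1]\to A_n$ such that one fixed coordinate of $\alpha_n(t)$ equals $t$. Start with $P_1:=1$, $A_1:=[0,1]$ and $\alpha_1(t):=t$.

Given $A_n$, choose continuous functions $u_1,\dots,u_N:A_n\to[0,1]$ satisfying \eqref{separate} for $\delta=1/n$. Choose also a concatenation $c_n$ of words from $A_n$ such that every word $ww'$, with $w,w'\in A_n$, is within $1/n$ of two consecutive terms of $c_n$. Put
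\begin{equation}\label{blocks}
A_{n+1}:=\{w\,\alpha_n(t)\,\alpha_n(u_1(w))\cdots\alpha_n(u_N(w))\,c_n:w\in A_n,\ t\in[0,1]\}.
\end{equation}
Then $A_{n+1}\cong A_n\times[0,1]$, and the common length $P_{n+1}$ of its words is a proper multiple of $P_n$. Define $\alpha_{n+1}$ by fixing $w$ and letting $t$ vary.

Let $\Omega:=\varprojlim\mathbb Z/P_n\mathbb Z$. Let $Y$ consist of those $(x,\omega)\in[0,1]^{\mathbb Z}\times\Omega$ for which $x|_{[j,j+P_n)}\in A_n$ whenever $j+\omega\equiv0\pmod{P_n}$. This compact set is invariant under the homeomorphism which shifts $x$ to the left and adds $1$ to $\omega$. Give $Y$ a compatible metric which dominates $|x_0-x_0'|$.

Consider the fibre over $\omega=0$. Since $c_{n+1}$ ends with $c_n$, there is exactly one possibility for the negative coordinates, namely the limit of the words $c_n$. The non-negative coordinates range over the inverse limit of the projections $A_{n+1}\cong A_n\times[0,1]\to A_n$. So this fibre is a Hilbert cube.

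For minimality, take $(x,\omega),(x',\omega')\in Y$ and $R\in\mathbb N$. If $P_n>2R$, then the interval $[-R,R]$ lies within two consecutive $A_n$-blocks of $x'$. Every $A_{n+1}$-block of $x$ ends with $c_n$. Hence some translate of $(x,\omega)$ has second coordinate congruent to $\omega'$ modulo $P_n$, and first coordinate within $1/n$ of $x'$ on $[-R,R]$. Thus every orbit is dense.

Finally, fix $y\in Y$ and $\omega\in\Omega$, and let $D:=\{x:(x,\omega)\in B_{1/4}(y)\}$. By \ref{dim}(c), it suffices to show that $\dim D\leq2$. Any two elements of $D$ differ by at most $1/2$ in every coordinate. For $j\in\mathbb Z$, let $J_n$ be the interval of length $P_n$ which contains $j$ in the block decomposition given by $\omega$, and put $J:=\bigcup_nJ_n$. As $j$ varies, the sets $J$ partition $\mathbb Z$ into infinite intervals, so there are at most two of them. By \ref{dim}(d), it therefore suffices to show that $D|_J=\varprojlim D|_{J_n}$ has dimension at most one.

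If $J_n$ is not the first block of $J_{n+1}$, then by \eqref{blocks} the set $D|_{J_n}$ lies in the arc $\alpha_n([0,1])$ or has at most one point. When this happens for infinitely many $n$, we get $\dim D|_J\leq1$ from \ref{dim}(d). Otherwise, for all large $n$, the numbers $u_i(x|_{J_n})$ occur at fixed coordinates of $x\in D$. By \eqref{separate}, $D|_{J_n}$ then has diameter at most $1/n$, and so $D|_J$ has at most one point.
\end{proof}

\section{Classification}

\noindent
It remains to combine the preceding sections with the results recalled in Paragraph \ref{known}.

\begin{proof}[Proof of Corollary \ref{CorC}]
The action has the small boundary property by Theorem \ref{ThmB}. The two assertions follow from \ref{known}(b) and \ref{known}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
The action has comparison by \ref{known}(c), so it is almost finite by Corollary \ref{CorC}. Hence $A:=C(Y)\rtimes\Gamma$ is $\mathcal Z$-stable by \ref{known}(d). As the action is free and minimal and $\Gamma$ is amenable, $A$ is separable, simple, unital, nuclear and finite. It satisfies the UCT by \cite{Tu}, and so all of its traces are quasidiagonal by \cite[Theorem A]{TWW}. The bound on the decomposition rank is now \cite[Theorem B]{CETWW}, and classification is \cite[Corollary D]{CETWW}.
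\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmE}]
Put $\Gamma:=G/K$ and $Y:=X/K$, with quotient map $q:X\to Y$. The action of $\Gamma$ on $Y$ is minimal. It is free, because $gx\in Kx$ implies $g\in K$. By Proposition \ref{quotient} it has finite dimensional dynamical balls, so Theorem \ref{ThmA} applies to $C(Y)\rtimes\Gamma$.

Let $G$ act on $X\times\Gamma$ by $g(x,\gamma):=(gx,(gK)\gamma)$, and let $\Gamma$ act by right translation in the second coordinate. These actions commute, and both are free and proper. The orbit space of the second is $X$. The orbit space of the first is $Y$, via $(x,\gamma)\mapsto\gamma^{-1}q(x)$. By Green's symmetric imprimitivity theorem (see \cite{Ri}), $C(X)\rtimes G$ is Morita equivalent to $C(Y)\rtimes\Gamma$. Both algebras are separable, so they are stably isomorphic (\cite{BGR}). Stable isomorphism preserves simplicity, the UCT, $\mathcal Z$-stability (\cite{TW07}) and nuclear dimension (\cite{WZ}). As nuclear dimension is bounded by decomposition rank, the theorem follows.
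\end{proof}

\end{document}
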